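\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\GC}{G^{\mathbb C}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Boundary Forelli theorem for annuli and for actions of Hermitian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_1,\dots,B_k\subset B^n$ be Bergman balls whose centers lie in no complex hyperplane. Suppose that $f\in C(\partial B^n)$ extends holomorphically along the complex lines through each center, but only to annuli reaching the corresponding ball. This forces $f$ to extend holomorphically in $B^n$ if and only if no nonzero analytic functional is carried by all the $B_j$. The criterion holds for every irreducible bounded symmetric domain and every action of its group, with complex lines replaced by complexified orbits of one-parameter subgroups. In particular, finitely many positive one-parameter subgroups form a test for all actions exactly when they generate the group, and two families of discs suffice in any dimension.
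\end{abstract}

\section{Introduction}

By Forelli's theorem \cite{R}, a function in the unit ball $B^n\subset\C^n$ which is smooth near a point, and holomorphic on the complex lines through that point, is holomorphic. The corresponding boundary problem is to find the bundles of complex lines that detect boundary values of holomorphic functions on $\partial B^n$. The family of all lines does so \cite{AV}, \cite{St}. The bundle with vertex $0$ does not, as $|z_1|^2$ shows.

Two interior vertices are enough for real-analytic functions (Agranovsky \cite{A1}) and for $C^\infty$ functions (Globevnik \cite{Gl1}). One vertex on the sphere is enough for real-analytic functions (Baracco \cite{B1}). For continuous functions, Globevnik's example $z_n^2/\ov z_n$ shows that the vertices must not lie in a hyperplane. Agranovsky's article \cite{A2}, our starting point, states that $n+1$ affinely independent interior vertices suffice. According to \cite{Gl2}, its argument was later found to be incomplete; the statement was proved by Baracco \cite{B2} and Globevnik \cite{Gl2}. For $n$-circular domains see \cite{KM}.

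These results leave two questions. First, the function is assumed to extend in the whole cross-section. How much of the cross-section is really needed? Second, the circles cut out by one bundle are the orbits of a one-parameter group of automorphisms. Is there a general principle by which conditions for a few such subgroups imply the conditions for the whole group?

In this article we answer both questions. Annuli suffice, with no assumption near the vertices, and the only obstruction is an analytic functional carried by all the omitted regions. This has nothing to do with lines or with the sphere. It holds on any space acted on by the group of an irreducible bounded symmetric domain. Our method uses the group throughout, and we do not treat domains without symmetry.

\section{Main results}

An \emph{analytic functional} is a continuous linear form $\mu$ on the space of entire functions in $\C^n$. It is \emph{carried} by a compact set $L$ if $|\mu(h)|\le C_U\sup_U|h|$ for every neighborhood $U$ of $L$. It is carried by an open set if it is carried by a compact subset of that set.

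We begin with the ball, $n\ge2$.

\begin{theorem}\label{T:ball}
Let $a_1,\dots,a_k\in B^n$ lie in no complex hyperplane, and let $B_j$ be an open ball of the Bergman metric with center $a_j$. Consider the following condition on $f\in C(\partial B^n)$:

\smallskip
$(*)$ for each $j$ there is a closed concentric ball $K_j\subset B_j$ such that, for every complex line $L\ni a_j$, the function $f|_{L\cap\partial B^n}$ extends holomorphically in the annulus $L\cap(B^n\setminus K_j)$, with a bound independent of $L$.

\smallskip\noindent
Every $f$ satisfying $(*)$ extends holomorphically in $B^n$ if and only if no nonzero analytic functional is carried by each of $B_1,\dots,B_k$. This is the case whenever two of the balls are disjoint.
\end{theorem}

Thus, once two of the balls are disjoint, the annuli at the other vertices may be arbitrarily thin. On the other hand, it is not enough that the balls have no common point (Remark \ref{R:helly}).

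Now let $D\subset\C^n$ be any irreducible bounded symmetric domain, in its convex circular realization \cite{Sa}, and let $S$ be its Shilov boundary. Let $\g$ be the simple Lie algebra of $\operatorname{Aut}D$. Denote by $\GC$ the simply connected group with Lie algebra $\g\otimes\C$ and by $G\subset\GC$ the connected subgroup with Lie algebra $\g$. For the ball, $G=SU(n,1)$. The group $\GC$ acts on the compact dual of $D$, which contains $\C^n$, and its Lie algebra consists of polynomial vector fields on $\C^n$.

Define $Z_0\in\g$ by $\exp(tZ_0)z=e^{it}z$. For $a=g0\in D$, $g\in G$, put $Z_a=\Ad(g)Z_0$. In the ball, $Z_a$ rotates the complex lines through $a$.

\begin{definition}
Let $M$ be a $G$-space, that is, a topological space with a continuous action of $G$. Let $f$ be a bounded continuous function on $M$, and let $X\in\g$, $s>0$. We say that $f$ satisfies \emph{condition $(H,X,s)$} if, for some $s'>s$, the functions
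$$t\mapsto f(\exp(tX)x),\qquad x\in M,$$
have continuous extensions to the strip $0\le\im\zeta<s'$ which are holomorphic inside and uniformly bounded. If $s'=\infty$ can be taken, $f$ satisfies \emph{condition $(H,X)$}. We denote by $A(M)$ the algebra of functions satisfying $(H,Z_a)$ for all $a\in D$.
\end{definition}

The algebra $A(S)$ consists of the boundary values of functions holomorphic in $D$ and continuous in $\ov D$ (Lemma \ref{L:poisson}). Put
$$D(X,s)=\exp(isX)D .$$
We call $X$ \emph{positive} if $D(X,s)\subset D$ for all $s>0$, and \emph{strictly positive} if $\ov{D(X,s)}\subset D$ for all $s>0$. In the ball, the sets $D(Z_a,s)$ are the Bergman balls with center $a$.

Our main result is the following.

\begin{theorem}\label{T:main}
Let $X_1,\dots,X_k$ generate the Lie algebra $\g$, and let $s_j>0$ be such that $\ov{D(X_j,t)}\subset\C^n$ for $0\le t\le s_j$. Suppose that no nonzero analytic functional is carried by each of the sets $\ov{D(X_j,s_j)}$. Then, on any $G$-space $M$, the conditions $(H,X_j,s_j)$, $j=1,\dots,k$, imply $f\in A(M)$.
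\end{theorem}

For strictly positive generators this gives an exact criterion.

\begin{theorem}\label{T:sharp}
Let $X_1,\dots,X_k$ be strictly positive and generate $\g$, and let $s_j>0$. The following are equivalent:
\begin{enumerate}
\item on every $G$-space $M$ the conditions $(H,X_j,s_j)$ imply $f\in A(M)$;
\item on $S$ these conditions imply $f\in A(S)$;
\item no nonzero analytic functional is carried by each of the open sets $D(X_j,s_j)$.
\end{enumerate}
\end{theorem}

The next theorem is the general form of the results on bundles of lines quoted in the Introduction for continuous and for real-analytic functions.

\begin{theorem}\label{T:gen}
Let $X_1,\dots,X_k\in\g$ be positive.
\begin{enumerate}
\item The conditions $(H,X_j)$ imply $f\in A(M)$ on every $G$-space $M$ if and only if the $X_j$ generate $\g$. In that case the conditions $(H,X_j,s)$ already suffice, for a finite $s$ depending only on the $X_j$.
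\item If the vector fields $X_j$ have no common zero in $D$, then the conditions $(H,X_j)$ imply $f\in A(M)$ for real-analytic $f$ on any compact real-analytic $G$-manifold $M$.
\end{enumerate}
\end{theorem}

The number $n+1$ turns out to be peculiar to lines.

\begin{corollary}\label{C:two}
For every $D$ there are two strictly positive $X_1,X_2$ with periodic flows such that $(H,X_1)$ and $(H,X_2)$ imply $f\in A(M)$ on every $G$-space. In particular, boundary values of holomorphic functions are detected in $C(\partial B^n)$ by two families of discs of the form
$$\lambda\mapsto g(\lambda^{m_1}z_1,\dots,\lambda^{m_n}z_n),\qquad z\in\partial B^n,$$
each given by an automorphism $g$ and positive integers $m_1,\dots,m_n$.
\end{corollary}

\begin{proof}
Every $X$ near $Z_0$ is strictly positive, since the field $iX$ is close to $-z$ on the convex set $\ov D$. Generating pairs exist \cite{Ku}, and the other pairs form an algebraic set. Hence generating pairs are open and dense. A strictly positive element is tangent to a compact torus (Lemma \ref{L:positive}), so it is a limit of elements with periodic flow. Apply Theorem \ref{T:gen}.
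\end{proof}

\begin{corollary}\label{C:rep}
Let $\pi$ be a unitary representation of $G$, and write $\pi(\exp tX)=e^{itH_X}$. Let $X_1,\dots,X_k$ be positive and generate $\g$. If the spectral measures of a vector $v$ for all $H_{X_j}$ have supports bounded below, then $H_{Z_0}\ge0$ on the subrepresentation generated by $v$.
\end{corollary}

\begin{proof}
By the spectral theorem, the functions $f(g)=\langle\pi(g)u,v\rangle$ on $M=G$ satisfy $(H,X_j,s)$ for all $s$. Hence they lie in $A(G)$. This means that the spectral measure of $v$ for each $H_{Z_a}$ is supported in $[0,\infty)$. Equivalently, this holds for $H_{Z_0}$ and each $\pi(g)v$.
\end{proof}

\begin{proposition}
Theorem \ref{T:ball} follows from Theorem \ref{T:sharp}.
\end{proposition}

\begin{proof}
Write $B_j=D(Z_{a_j},s_j)$. Then $(*)$ is the set of conditions $(H,Z_{a_j},s_j)$, and we must check that the $Z_{a_j}$ generate $\mathfrak{su}(n,1)$.

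Let $P_j$ be the projection of $\C^{n+1}$ on the vector $(a_j,1)$, orthogonal for the form of signature $(n,1)$. Modulo scalar matrices, $Z_{a_j}=-iP_j$. The complex Lie algebra generated by the $P_j$ contains the components of $P_l$ in the eigenspaces of $\ad P_j$. One of them is $P_jP_l(I-P_j)$, which differs from $P_jP_l$ by a multiple of $P_j$. The vectors $(a_j,1)$ span $\C^{n+1}$ and no two are orthogonal. So the products $P_jP_l$ span all matrices, as required.

Finally, let $\mu$ be carried by two disjoint compact convex sets $L_1,L_2$. Separate them by a linear function and apply Runge's theorem. We get polynomials $u_N$ tending to $1$ near $L_1$ and to $0$ near $L_2$. Then $\mu(h)=\mu(h(1-u_N))+\mu(hu_N)\to0$, so $\mu=0$.
\end{proof}

\section{The approach}

The proofs in \cite{A1}, \cite{Gl1}, \cite{Gl2} separate variables by means of the rotations about the line joining two vertices. Such a symmetry is not available in general. We pass instead to the function $F(g)=f(gx)$ on the group and continue it in $\GC$. The idea of solving a problem of this kind by CR extension in a larger space is Tumanov's \cite{T2}; a hypothesis of two disjoint discs also appears there.

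There are three steps. In Section \ref{S:tube} we continue $F$ to a $G$-invariant Riemann domain over $\GC$ that runs along the given strips. This is the only place where generation is used. In Section \ref{S:geod} we prove an alternative for its envelope of holomorphy $\Omega$. Either $\Omega$ contains whole half-planes in the directions $Z_a$, which gives $f\in A(M)$, or $\Omega/G$ is geodesically convex. In the second case we construct, in Section \ref{S:funct}, a holomorphic function which is square integrable on the orbits. Integration over an orbit then produces the analytic functional.

The second step is an analog of Bochner's tube theorem. The closest results we know are those of Rothaus \cite{Rt} for compact groups, of Geatti and Iannuzzi \cite{GI} in rank one under an additional compact symmetry, and of Kr\"otz \cite{Kr} for $K$-finite vectors. The link between real eigenvalues of $\ad$ and invariant plurisubharmonic functions goes back to Loeb \cite{L}. The boundary distance we use is of the kind introduced by Hirschowitz \cite{Hi}.

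\section{Preliminaries}

Let $K$ be the stabilizer of $0$ in $G$. It is compact, and its fixed vectors in $\g$ form the line $\R Z_0$. We write $p\mapsto\ov p$ for the conjugation of $\GC$ which fixes $G$. It maps the stabilizer of $0$ in $\GC$ to a group of affine maps of $\C^n$. The algebra $\g\otimes\C$ contains the constant vector fields. For these facts see \cite{Sa}.

Put $J(p)=\det p'(0)$ when $p0\in\C^n$. We normalize the Haar measure of the unimodular group $G$ so that, whenever $p\ov D\subset\C^n$,
\begin{equation}\label{E:haar}
\int_G|J(pg)|^2u(pg0)\,dg=\int_{pD}u\,dV .
\end{equation}

\begin{lemma}\label{L:positive}
If $X$ is positive, then $D(X,s)$ is convex and $|X(z)|\le C/s$ on $\ov{D(X,s)}$. If $X$ is strictly positive, then $\exp(\R X)$ is relatively compact.
\end{lemma}

\begin{proof}
Since $\exp(isX)0\in D$, we have $\exp(isX)=gb$ with $g\in G$ and $b0=0$. Conjugating and inverting gives $\exp(isX)=\ov b^{\,-1}g^{-1}$. So $D(X,s)$ is an affine image of $D$. For $z\in\ov{D(X,s)}$, the map $\zeta\mapsto\exp(\zeta X)z$ sends $\{\im\zeta\ge-s\}$ to $\ov D$, and Cauchy's estimate bounds $X(z)$. In the strictly positive case $X$ therefore vanishes on the nonempty set $\bigcap_s\ov{D(X,s)}\subset D$. Stabilizers of points of $D$ are compact.
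\end{proof}

\begin{lemma}\label{L:poisson}
$A(S)$ is the restriction to $S$ of $C(\ov D)\cap\mathcal O(D)$.
\end{lemma}

\begin{proof}
One inclusion is clear. Let $f\in A(S)$ and let $Pf$ be its invariant Poisson integral. It is smooth in $D$, it satisfies $P(f\circ g)=(Pf)\circ g$, and $Pf(rx)\to f(x)$ uniformly on $S$ as $r\to1$ \cite{Ko}. By $(H,Z_0)$ we have $\int_0^{2\pi}f(e^{it}x)e^{it}dt=0$. The same identity then holds for $Pf$, and it gives $\ov\partial Pf(0)=0$. Applying this to all $f\circ g$, we see that $Pf$ is holomorphic. By the maximum principle the functions $Pf(rz)$ converge uniformly on $\ov D$.
\end{proof}

We will often use the following consequence of the Poisson formula for a strip. Let a uniformly bounded sequence of functions be continuous in $0\le\im\zeta<s$ and holomorphic inside. If it converges pointwise on $\R$ to a continuous function, then it converges in the strip to a holomorphic extension of that function. We refer to this as \emph{bounded convergence}.

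The \emph{geodesics} of the symmetric space $\GC/G$ are the curves $t\mapsto p\exp(itY)G$, $Y\in\g$. By Whitehead's theorem \cite{KN}, each point has arbitrarily small convex normal neighborhoods. Any two points of such a neighborhood are joined in it by a unique geodesic, which depends smoothly on them. The exponential map at each of its points is a diffeomorphism of a star-shaped set onto it.

A \emph{tube} is a connected Riemann domain $\theta:\Omega\to\GC$ with a right action of $G$ such that $\theta(qg)=\theta(q)g$. The action is free and proper, and the orbits are maximally real. The envelope of holomorphy of a tube is a Stein tube (\cite{Ro}; see \cite[Section 2]{GI}). Bounded holomorphic functions extend to it with the same bound.

We need two more known results.

\smallskip\noindent
\emph{Tumanov's theorem} (\cite{T1}, \cite[Chapter 8]{BER}). Let $\Sigma$ be a smooth generic submanifold of a complex manifold. Suppose it is of finite type at $p$, that is, the complex tangential vector fields and their brackets span $T_p\Sigma$. Then there is an open wedge with edge $\Sigma$ at $p$ to which all continuous CR functions on $\Sigma$ extend holomorphically.

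\smallskip\noindent
\emph{The $L^2$ estimate} (H\"ormander, Demailly \cite{De}). Let $\Omega$ be a Stein manifold of dimension $d$ with a K\"ahler form $\omega$. Let $\varphi$ be plurisubharmonic, with $i\partial\ov\partial\varphi\ge\omega$. For every $\ov\partial$-closed $(d,1)$-form $\alpha$ with $\int|\alpha|^2_\omega e^{-\varphi}dV_\omega<\infty$ there is a solution of $\ov\partial v=\alpha$ with $\int|v|^2_\omega e^{-\varphi}dV_\omega\le\int|\alpha|^2_\omega e^{-\varphi}dV_\omega$.

\section{Continuation from the strips to a tube}\label{S:tube}

Let $F$ be a bounded continuous function on $G$. We say that $F$ \emph{extends along $Y\in\g$ to height $s$} if there is a bounded function $F_Y(\zeta,g)$, continuous in $\zeta$ for $0\le\im\zeta<s$ and holomorphic inside, such that
$$F_Y(t,g)=F(\exp(tY)g),\qquad t\in\R .$$
By uniqueness, $F_Y(\zeta+t,g)=F_Y(\zeta,\exp(tY)g)$. By bounded convergence, $F_Y$ is continuous in $g$.

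Let $\Phi$ be a bounded holomorphic function on a right $G$-invariant domain $\Omega'\subset\GC$. We say that $\Phi$ \emph{has the boundary value $F$ at $p\in\GC$} if there is a nonempty open set of $W\in\g$ with the following property: $p\exp(itW)\in\Omega'$ for $0<t\le2$, and $F$ extends along $W$ to height $2$ with
$$F_W(\zeta,g)=\Phi(p\exp(\zeta W)g),\qquad 0<\im\zeta<2 .$$
After rescaling, this open set can be taken in any neighborhood of $0$.

\begin{lemma}\label{L:local}
For every neighborhood $O$ of $e$ in $\GC$ there is a neighborhood $V$ of $0$ in $\g$ with the following property. Let $E\subset V$ generate $\g$, and let $F$ extend to height $2$ along all $Y\in E$, with a common bound. Then there are an invariant domain $\Omega'\subset OG$ and a bounded holomorphic function $\Phi$ on $\Omega'$ such that:
\begin{enumerate}
\item for $Y\in E\cup\{0\}$, $\Phi$ has the boundary value $F_Y(i,\cdot)$ at $\exp(iY)$;
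\item for $Y$ in the interior of $E$, we have $\exp(iY)\in\Omega'$ and $\Phi(\exp(iY)g)=F_Y(i,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Approximation.} We adapt the formula of Baouendi and Treves \cite{BT}. Realize $\GC$ as a matrix group so that $G$ is a closed subgroup of some $SL_N(\R)$. Let $Q(x)$ be the sum of the squares of the entries of $x-I$. Shrink $O$ to a connected open set such that, for $x\in O$ and $y\in G$,
$$\re Q(xy)\ge\tfrac12|y|^2-C,\qquad \re Q(xyx^{-1})\ge\tfrac12|y-I|^2 .$$
Choose an invariant open set $U\subset OG$ for which $U/G$ is a convex normal neighborhood of the base point. Take for $V$ a ball so small that $(Y,g)\mapsto\exp(iY)g$ is an open embedding of $V\times G$ in $U$, and $\exp(\zeta V)\subset O$ for $|\zeta|\le2$. Define
$$F_\lambda(p)=c_\lambda\int_Ge^{-\lambda Q(ph)}F(h^{-1})\,dh,\qquad c_\lambda^{-1}=\int_Ge^{-\lambda Q(h)}dh .$$
The Haar measure of $\{|h|\le R\}$ grows polynomially in $R$. So each $F_\lambda$ is bounded and holomorphic on $OG$. For $Y\in E$, $|\zeta|<2$, $\im\zeta\ge0$ and $x=\exp(\zeta Y)$ we have
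\begin{equation}\label{E:approx}
F_\lambda(xg)=c_\lambda\int_Ge^{-\lambda Q(xyx^{-1})}F_Y(\zeta,y^{-1}g)\,dy .
\end{equation}
Indeed, for real $\zeta$ this is the substitution $h=g^{-1}yx^{-1}$, and both sides are continuous in the half-disc and holomorphic inside.

The integral of the kernel in (\ref{E:approx}) is holomorphic in $x\in O$ and equals $1$ on $O\cap G$. Hence it is always $1$. The modulus of the kernel is at most $c_\lambda e^{-\lambda|y-I|^2/2}$, which has bounded mass and concentrates at $e$ as $\lambda\to\infty$. Therefore the $F_\lambda$, $\lambda\ge1$, are uniformly bounded on
$$\Gamma=\{\exp(itY)g:\ Y\in E,\ 0\le t\le1,\ g\in G\},$$
and converge there pointwise to $F_Y(it,g)$.

\emph{The hull.} Let $\widehat\Gamma$ be the set of $p\in U$ such that $|h(p)|\le\sup_\Gamma|h|$ for all bounded holomorphic $h$ on $U$. It is invariant. The three lines theorem, applied to $h(p\exp(\zeta W)g)$, shows that $\widehat\Gamma/G$ is geodesically convex in $U/G$. We claim that it has interior points.

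Choose linearly independent $Y_1,\dots,Y_m\in E$ generating $\g$. For small $t\in\R^m$ let $\sigma_1(t)=\exp(it_1Y_1)G$, and let $\sigma_j(t)$ be the geodesic midpoint of $\sigma_{j-1}(t)$ and $\exp(it_jY_j)G$. The map $\sigma_m$ is smooth, and its partial derivatives at $0$ are positive multiples of the $iY_j$. So it embeds a neighborhood of $0$. Let $\Sigma\subset U$ be the preimage of the resulting submanifold. It is a union of orbits, hence generic. It contains $G$, and
$$T_g\Sigma=\Bigl(\g+\sum_j i\R Y_j\Bigr)g,\qquad g\in G .$$
Thus the fields $g\mapsto Y_jg$ on $G$ are complex tangential to $\Sigma$. Extend them near $e$ to complex tangential fields on $\Sigma$. Since they are tangent to $G$, their brackets at $e$ can be computed on $G$, and together with the fields they span $\g$. The vectors $iY_j$ are also complex tangential. So $\Sigma$ is of finite type at $e$, and hence at all nearby points.

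Take such a point lying over $\sigma_m(t)$ with all $t_j>0$. By convexity, a neighborhood $\Sigma'$ of it in $\Sigma$ lies in $\widehat\Gamma$. Let $\mathcal W\subset U$ be a wedge given by Tumanov's theorem for $\Sigma'$. If $h$ is holomorphic on $U$ and $|c|>\sup_{\Sigma'}|h|$, then $1/(h-c)$ extends from $\Sigma'$ to $\mathcal W$. By boundary uniqueness its product with $h-c$ is $1$, so $h\ne c$ on $\mathcal W$. Therefore $\mathcal W\subset\widehat\Gamma$, which proves the claim.

\emph{Conclusion.} Let $\Omega'$ be the interior of $\widehat\Gamma$. A geodesic from a point of $\widehat\Gamma/G$ to a point of $\Omega'/G$ lies in $\Omega'/G$, except possibly for its initial point. This is because geodesic homotheties with a fixed center are open maps. In particular, $\Omega'$ is connected.

The $F_\lambda$ are uniformly bounded on $\widehat\Gamma$, and a subsequence converges on $\Omega'$ to a bounded holomorphic function $\Phi$. Assertion 2 follows from the convergence on $\Gamma$. For assertion 1, put $p=\exp(iY)$ and let $2W$ run over the initial velocities of the geodesics from $pG$ to points of $\Omega'/G$. Then apply bounded convergence to $F_\lambda(p\exp(\zeta W)g)$.
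\end{proof}

\begin{proposition}\label{P:tube}
Let $X_1,\dots,X_k$ generate $\g$, let $\ov{D(X_j,t)}\subset\C^n$ for $0\le t\le s_j$, and let $F$ satisfy $(H,X_j,s_j)$ on $M=G$. Then there are a Stein tube $\theta:\Omega\to\GC$ and a bounded holomorphic function $\Phi$ on $\Omega$ such that:
\begin{enumerate}
\item all the sets $\theta(q)\ov D$, $q\in\Omega$, lie in one ball of $\C^n$;
\item the closure of $\theta(\Omega)$ contains the points $\exp(is_jX_j)$;
\item for some sequence $q_\nu\in\Omega$ we have $\Phi(q_\nu g)\to F(g)$ for all $g\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $O$ so that the sets $\exp(itX_j)O\ov D$, $0\le t\le s_j$, lie in one ball of $\C^n$. Let $V$ be as in Lemma \ref{L:local}. Take $m$ so large that $Y_j=s_jX_j/m$ lies in $V$ and $F$ extends along $Y_j$ to height $m+2$. Apply the lemma to $F$ and $E=\{Y_1,\dots,Y_k\}$, and call the result $(\Omega_0,\Phi_0)$.

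Fix $j$, and put $p_l=\exp(ilY_j)$ and $F^l=F_{Y_j}(il,\cdot)$. Then $\Phi_0$ has the boundary value $F^1$ at $p_1$. Suppose that $1\le l<m$ and that $(\Omega_{l-1},\Phi_{l-1})$ has the boundary value $F^l$ at $p_l$. Then $F^l$ extends to height $2$ along $Y_j$, and also along all $W$ in an open set $E_l\subset V$. Apply the lemma to $F^l$ and $E_l\cup\{Y_j\}$, and translate the result on the left by $p_l$. We get $(\Omega_l,\Phi_l)$, with $\Omega_l\subset p_lOG$, which has the boundary value $F^{l+1}$ at $p_{l+1}$. By assertion 2 of the lemma, $\Phi_l=\Phi_{l-1}$ on the open set $p_l\exp(iE_l)G$.

The germs of these finitely many functions, for all $j$ and $l$, form a connected Riemann domain over $\GC$ carrying a bounded holomorphic function. Two of the functions that agree near a point agree near its whole orbit, since $G$ is connected. So this Riemann domain is a tube. Let $\Omega$ be its envelope of holomorphy and $\Phi$ the extended function.

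Assertion 2 holds by construction. Assertion 3 holds because $\Phi_0$ has the boundary value $F$ at $e$. For $z\in\ov D$, the map $q\mapsto\theta(q)z$ sends the original tube to the chosen ball. It extends to a map of $\Omega$ to the closed ball. By the identity theorem for maps to the compact dual, the extension is still $\theta(q)z$. This gives assertion 1.
\end{proof}

\section{Geodesics and rays in Stein tubes}\label{S:geod}

In this section $\Omega$ is any Stein tube. For $q\in\Omega$ and $W\in\g\otimes\C$ we write $q\exp W$ for the endpoint of the lift from $q$ of the path $\theta(q)\exp(tW)$, $0\le t\le1$, if this lift exists. The point $(\exp W)q$ is defined in the same way. We call the curves $q\exp(itY)$, $Y\in\g$, geodesics as well. A \emph{ray} is a geodesic defined for all $t\ge0$. Put
$$C(\Omega)=\{Y\in\g:\ \text{the ray $q\exp(itY)$ exists for every }q\in\Omega\}.$$

Fix a Hermitian norm on $\g\otimes\C$ such that $\exp$ embeds the unit ball. Define
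$$r(q)=\sup\{\rho\le1:\ (\exp W)q\ \text{exists for all }|W|<\rho\}.$$
Thus $r(q)$ is the radius of the largest ball $\exp(\{|W|<\rho\})\theta(q)$, $\rho\le 1$, over which $\theta$ has a section through $q$. The function $r$ is positive, continuous and $G$-invariant.

The property of having a lift is open for maps of a compact connected set to $\GC$. It is closed in the following sense.

\begin{lemma}\label{L:lift}
Let $h_\nu\to h$ uniformly, where $h_\nu$ are continuous maps of a compact connected set to $\GC$. Suppose that the $h_\nu$ have lifts $\tilde h_\nu$ with $r\circ\tilde h_\nu\ge c>0$, and that these converge at one point. Then they converge to a lift of $h$, on which $r\ge c$.
\end{lemma}

\begin{proof}
Write $h=(\exp W_\nu)h_\nu$ with $W_\nu\to0$ uniformly. For large $\nu$ the maps $(\exp W_\nu)\tilde h_\nu$ are lifts of $h$. They agree at the given point, and so they coincide.
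\end{proof}

\begin{lemma}\label{L:psh}
The function $-\log r$ is plurisubharmonic. Every continuous invariant plurisubharmonic function is convex along geodesics.
\end{lemma}

\begin{proof}
Let $\gamma:\Delta\to\Omega$ be a holomorphic disc and let $|W|=1$. The set
$$\{(\zeta,\lambda,q)\in\Delta\times\C\times\Omega:\ \theta(q)=\exp(\lambda W)\theta(\gamma(\zeta))\}$$
is a Stein Riemann domain over $\C^2$. Let $\delta_W(\zeta)$ be its boundary distance in the $\lambda$-direction at the point $(\zeta,0,\gamma(\zeta))$. By Oka's theorem \cite[Section 5.4]{H}, $-\log\delta_W$ is subharmonic. Since $r\circ\gamma=\min(1,\inf_W\delta_W)$ is continuous, the first assertion follows.

A geodesic lies in the holomorphic strip $\zeta\mapsto q\exp(\zeta Y)$. An invariant function depends there only on $\im\zeta$, which gives the second assertion.
\end{proof}

\begin{lemma}\label{L:ray}
If $r$ is bounded away from zero on one ray $q_0\exp(itY)$, then $Y\in C(\Omega)$.
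\end{lemma}

\begin{proof}
Let $\mathcal A$ be the interior of the set of points from which the ray in direction $Y$ exists. Left and right translations commute, so $\mathcal A$ contains $q_0$. For the same reason, $r$ has a positive lower bound on all the rays issuing from a compact subset of $\mathcal A$. It suffices to show that $\mathcal A$ is closed.

Every point $q$ close enough to a given point of $\ov{\mathcal A}$ is the center of a closed holomorphic disc $\gamma:\ov\Delta\to\Omega$ with $\gamma(1)\in\mathcal A$. Choose a closed arc $I\subset\partial\Delta$ with $\gamma(I)\subset\mathcal A$. Choose $\eta$, holomorphic in $\Delta$ and smooth in $\ov\Delta$, such that $\eta(0)=i$, $\im\eta\ge0$, and $\eta$ is real on $\partial\Delta\setminus I$. Consider the discs
$$h_\tau(\lambda)=\theta(\gamma(\lambda))\exp(\tau\eta(\lambda)Y),\qquad\tau\ge0 .$$
Their boundaries lift for all $\tau$: off $I$ by the action of $G$, and on $I$ by the rays followed by the action of $G$. On these lifts $r\ge c>0$, with $c$ independent of $\tau$. By Lemma \ref{L:psh}, $r\ge c$ on the lifted discs as long as they exist. By Lemma \ref{L:lift} they exist for all $\tau$. Their centers form the ray from $q$.
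\end{proof}

\begin{lemma}\label{L:cone}
If $C(\Omega)\ne\{0\}$, then $C(\Omega)$ contains either all the $Z_a$ or all the $-Z_a$.
\end{lemma}

\begin{proof}
The cone $C(\Omega)$ is $\Ad G$-invariant, since $q\exp(it\Ad(g)Y)=((qg)\exp(itY))g^{-1}$. For $Y\in C(\Omega)$ the rays exist from all the points $(\exp W)q$, so $r$ does not decrease along them.

Let $Y,Y'\in C(\Omega)$. By the Lie product formula, any segment of $\exp(it(Y+Y'))$ is a uniform limit of broken geodesics with directions alternately $Y$ and $Y'$. These lift from any $q$, with $r\ge r(q)$. By Lemma \ref{L:lift}, $Y+Y'\in C(\Omega)$. So the cone is convex.

We finish by the usual averaging argument \cite{V}. Since $\g$ is simple, some element of $C(\Omega)$ is not orthogonal to $Z_0$ for the Killing form. Its average over $K$ belongs to $C(\Omega)$ and is a nonzero multiple of $Z_0$.
\end{proof}

\begin{proposition}\label{P:convex}
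If $C(\Omega)=\{0\}$, then any two orbits in $\Omega$ are joined by a geodesic, and the sets $\{r\ge c\}/G$, $c>0$, are compact.
\end{proposition}

\begin{proof}
Fix $q$. Let $\mathcal U$ be the open set of $Y\in\g$ for which $q\exp(iY)$ exists. For $0<c\le r(q)$ put
$$\mathcal U_c=\{Y\in\mathcal U:\ r(q\exp(iY))\ge c\}.$$
By Lemma \ref{L:psh}, $r\ge c$ on the whole geodesic corresponding to $Y\in\mathcal U_c$. So $\mathcal U_c$ is closed, by Lemma \ref{L:lift}. Suppose that it contains a sequence with $|Y_\nu|\to\infty$. The same lemma gives a ray with $r\ge c$ in a limit direction of $Y_\nu/|Y_\nu|$, which is impossible by Lemma \ref{L:ray}. Hence $\mathcal U_c$ is compact.

Next we show that
$$\mathcal E:\mathcal U\times G\to\Omega,\qquad\mathcal E(Y,g)=(q\exp(iY))g,$$
is a local diffeomorphism. The differential of $Y\mapsto\exp(iY)G$, translated to the base point, is $\sin(\ad Y)/\ad Y$. If it is singular, then $[Y,N]=m\pi N$ for some nonzero $N\in\g$ and some nonzero integer $m$. Computing in the algebra spanned by $Y$ and $N$, we find
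$$\exp(i(Y+tN))=\exp(iY)\exp(\beta tN),\qquad\beta=\frac{1-(-1)^m}{m\pi}\in\R .$$
Consider the set of real $t$ such that $Y+tN\in\mathcal U$ and $\mathcal E(Y+tN,e)=\mathcal E(Y,\exp\beta tN)$. It contains $0$, and it is open because $\theta$ is locally injective. For such $t$ the vectors $Y+tN$ lie in one set $\mathcal U_c$, since $r$ is invariant. So this set of $t$ is also closed. Then $\mathcal U_c$ contains a line, which contradicts compactness.

Thus the image of $\mathcal E$ is open. If $\mathcal E(Y_\nu,g_\nu)$ converges in $\Omega$, then the $Y_\nu$ lie in some $\mathcal U_c$, and we may assume that they converge. Applying $\theta$, we see that the $g_\nu$ converge too. So the image is closed and $\mathcal E$ is onto. Finally, $\{r\ge c\}=\mathcal E(\mathcal U_c\times G)$.
\end{proof}

\section{Construction of the analytic functional. End of the proof of Theorem \ref{T:main}}\label{S:funct}

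\begin{proposition}\label{P:funct}
Let $\Omega$ be a Stein tube such that $C(\Omega)=\{0\}$ and $\theta(q)\ov D\subset\C^n$ for all $q$. Then some nonzero analytic functional is carried by all the sets $\theta(q)\ov D$.
\end{proposition}

\begin{proof}
\emph{A weight.} Consider the smooth invariant function
$$\psi(q)=\int_{\theta(q)D}(1+|z|^2)\,dV .$$
With $p=\theta(q)$, it is the squared norm of the vector $(\det p',\,p\det p')$ in $L^2(D,\C^{n+1})$. This vector depends holomorphically on $q$. It is an immersion, because it determines $p|_D$ by division and no nonzero field of $\g\otimes\C$ vanishes on an open set. Hence $\omega=i\partial\ov\partial\psi$ is an invariant K\"ahler form, and $\psi$ is strictly convex along nonconstant geodesics.

Put $\varphi=\psi-\log r$. By Lemma \ref{L:psh}, $i\partial\ov\partial\varphi\ge\omega$ and $\varphi$ is strictly convex along geodesics. By Proposition \ref{P:convex}, $\varphi$ attains its minimum, and does so on a single orbit $q_0G$. Subtract a constant so that the minimum is $0$, and put $p_0=\theta(q_0)$.

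\emph{A function square integrable on the orbits.} We follow H\"ormander's method of approximation \cite{H}. Identify functions on $\Omega$ with forms of type $(d,0)$, $d=\dim\Omega$, by means of the bi-invariant holomorphic volume form of $\GC$. Integrals over open subsets of $\Omega$ are then taken for the Haar measure. If $v$ is holomorphic in an invariant neighborhood $\mathcal N$ of $q$, the mean value inequality on the right translates of a small ball and Fubini's theorem give
\begin{equation}\label{E:mean}
\int_G|v(qg)|^2dg\le C\int_{\mathcal N}|v|^2,
\end{equation}
with $C$ locally uniform in $q$.

On a small invariant neighborhood of $q_0G$ define the holomorphic function
$$\Psi_0(q)=\ov{J(\ov y)},\qquad y=p_0^{-1}\theta(q).$$
Then $\Psi_0(q_0g)=\ov{J(g)}$. By (\ref{E:haar}), $\Psi_0$ is square integrable on this neighborhood. Let $\chi$ be a smooth invariant cut-off function equal to $1$ near $q_0G$, whose support lies in this neighborhood and is compact modulo $G$. There is $c>0$ such that $\varphi\ge2c$ on the support of $d\chi$. Let $\mathcal N$ be an invariant neighborhood of $q_0G$ on which $\chi=1$ and $\varphi<c$.

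For $m\ge1$ the $L^2$ estimate with the weight $m\varphi$ gives $v_m$ such that
$$\ov\partial v_m=\Psi_0\ov\partial\chi,\qquad\int_\Omega|v_m|^2e^{-m\varphi}\le Ce^{-2mc}.$$
The function $v_m$ is holomorphic on $\mathcal N$, and $\int_{\mathcal N}|v_m|^2\le Ce^{-mc}$. The function $\Psi_m=\chi\Psi_0-v_m$ is holomorphic on $\Omega$. By (\ref{E:mean}), the norm of $g\mapsto\Psi_m(qg)$ in $L^2(G)$ is locally bounded in $q$, and
\begin{equation}\label{E:limit}
\Psi_m(q_0\,\cdot)\to\ov J\quad\text{in }L^2(G),\qquad m\to\infty .
\end{equation}

\emph{The functional.} For an entire function $h$ put
$$\mu_m(h)=\int_G\Psi_m(qg)\,J(\theta(q)g)\,h(\theta(q)g0)\,dg .$$
By (\ref{E:haar}) and the Cauchy--Schwarz inequality, the integral converges absolutely and
\begin{equation}\label{E:carry}
|\mu_m(h)|\le\|\Psi_m(q\,\cdot)\|_{L^2(G)}\,\|h\|_{L^2(\theta(q)D)} .
\end{equation}
The integrals over compact subsets of $G$ are holomorphic in $q$ and obey the same bound. So the whole integral is holomorphic in $q$. It is also $G$-invariant, and the orbits are maximally real. Therefore \emph{it does not depend on $q$}. By (\ref{E:carry}), $\mu_m$ is carried by every $\theta(q)\ov D$.

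Finally, take $q=q_0$ and $h=1$. By (\ref{E:limit}), (\ref{E:haar}) and the mean value property on the circular domain $D$,
$$\mu_m(1)\to\int_G|J(g)|^2\det p_0'(g0)\,dg=\int_D\det p_0'\,dV=\operatorname{vol}(D)\,J(p_0)\ne0 .$$
So $\mu_m\ne0$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $x\in M$. Apply Proposition \ref{P:tube} to $F(g)=f(gx)$, and let $\Omega$, $\Phi$, $q_\nu$ be as there.

Suppose that $C(\Omega)=\{0\}$. Proposition \ref{P:funct} gives a nonzero functional carried by all the sets $\theta(q)\ov D$. Every neighborhood of $\ov{D(X_j,s_j)}$ contains such a set, by assertion 2 of Proposition \ref{P:tube}. This contradicts the hypothesis.

Suppose that $-Z_0\in C(\Omega)$. Then $\theta(q)(e^t\ov D)$ lies in a fixed ball for all $t>0$. So $\theta(q)$ is a bounded holomorphic map on $\C^n$, which is impossible since it is injective.

By Lemma \ref{L:cone}, $C(\Omega)$ contains all the $Z_a$. Hence the functions $t\mapsto\Phi(q_\nu\exp(tZ_a))$ extend holomorphically to the upper half-plane, with the bound $\sup|\Phi|$. On the real axis they converge to $f(\exp(tZ_a)x)$. By bounded convergence this function extends as well, and its extension is bounded by $\sup|f|$. Thus $f\in A(M)$.
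\end{proof}

\section{Proof of Theorem \ref{T:sharp}}

Assume 3, and let $f$ satisfy $(H,X_j,s_j)$. Then $f$ satisfies $(H,X_j,s_j')$ for some $s_j'>s_j$, and $\ov{D(X_j,s_j')}\subset D(X_j,s_j)$. So Theorem \ref{T:main} gives 1. Clearly 1 implies 2.

Assume now that 3 fails, and let $\mu\ne0$ be carried by all the $D(X_j,s_j)$. Replacing $\mu$ by a derivative if necessary, we may assume that it is not a multiple of evaluation at $0$. For some $s_j'>s_j$ it is still carried by $D_j=D(X_j,s_j')$. These domains are convex by Lemma \ref{L:positive}. So $\mu$ extends by continuity to each $\mathcal O(D_j)$, and the extensions agree on $\mathcal O(D)$.

Let $\mathcal K(w,z)$ be the Bergman kernel of $D$. Since $\mathcal K(\rho w,z)=\mathcal K(w,\rho z)$ for $0<\rho<1$, it extends to a neighborhood of $D\times\ov D$. Put
$$f(z)=\mu(\mathcal K(\cdot,z))=\sum_\alpha\mu(e_\alpha)\ov{e_\alpha(z)},$$
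where $\{e_\alpha\}$ is an orthonormal basis of the Bergman space consisting of homogeneous polynomials. The function $f$ is antiholomorphic near $\ov D$ and is not constant. A nonzero polynomial cannot vanish on $S$. Hence $f|_S$ has a nonzero negative Fourier coefficient under the rotations $z\mapsto e^{it}z$, and $f\notin A(S)$.

For real $\zeta$ and $x\in S$, the transformation rule for $\mathcal K$ gives
$$f(\exp(\zeta X_j)x)=\ov{\left(\frac1{\det(\exp\ov\zeta X_j)'(x)}\right)}\ \mu_w\Bigl(\mathcal K(\exp(-\zeta X_j)w,x)\,\det(\exp(-\zeta X_j))'(w)\Bigr).$$
The function $1/\det p'(x)$ is holomorphic on all of $\GC\times\C^n$. Indeed, it is the coefficient of the pull-back by $p$ of the field $\partial_1\wedge\dots\wedge\partial_n$, which is holomorphic on the compact dual. So the first factor is entire in $\zeta$. For $0\le\im\zeta\le s_j'$ the map $\exp(-\zeta X_j)$ sends $D_j$ into $D$. So the second factor is continuous in this strip and holomorphic inside. Both factors are bounded uniformly in $x$, since $\exp(\R X_j)$ is relatively compact. Thus $f$ satisfies all the conditions $(H,X_j,s_j)$, and 2 fails. Theorem \ref{T:sharp} is proved, and with it Theorem \ref{T:ball}.

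\begin{remark}\label{R:helly}
Analytic functionals cannot be replaced by points in Theorem \ref{T:ball}. Let $a_1,a_2,a_3\in\R^2\cap B^2$ be the vertices of an equilateral triangle with center $0$. Let $B_j$ be the Bergman ball with center $a_j$ whose boundary passes through $0$. Then $B_j\subset\{\re(a_j\cdot z)>0\}$, so the three balls have no common point. The support function $H_j(\xi)=\sup_{B_j}\re(z\cdot\xi)$ is positive except on the ray through $-a_j$, where it vanishes.

Let $\ell_j$ be a linear form with kernel $\C a_j$. Let $u_0$ be a real function, smooth off $0$ and positively homogeneous of degree $1$, equal to $\re(a_j\cdot\xi)$ in a conic neighborhood of $\C a_j\setminus\{0\}$. The function $|\ell_1\ell_2\ell_3|^{1/6}|\xi|^{1/2}$ is plurisubharmonic, and strictly so off the three lines. Hence
$$u=u_0+C|\ell_1\ell_2\ell_3|^{1/6}|\xi|^{1/2}$$
is plurisubharmonic for large $C$. Since $u(-a_j)<0$, for small $\varepsilon>0$ we have $\varepsilon u<H_j$ on the unit sphere for all $j$. By \cite[Sections 4.4 and 4.5]{H} there is a nonzero entire function bounded by $C_\delta e^{\varepsilon u(\xi)+\delta|\xi|}$ for every $\delta>0$. It is the Laplace transform of an analytic functional carried by each $B_j$.
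\end{remark}

\section{Proof of Theorem \ref{T:gen}}

\begin{lemma}\label{L:null}
Let $X_1,\dots,X_k$ be positive and have no common zero in $D$, and let $0<\rho<1$. For large $s$, no nonzero analytic functional is carried by all the sets $\ov{D(X_j,s)}$ and by $\rho\ov D$. If the $X_j$ have no common zero in $\C^n$, then $\rho\ov D$ can be omitted.
\end{lemma}

\begin{proof}
By Cartan's Theorem B and polynomial approximation in $D$, there are polynomials $u_j$ in the ideals generated by the components of $X_j$ such that $u=\sum u_j$ satisfies $|1-u|<1/2$ near $\rho\ov D$. If there is no common zero in $\C^n$, the Nullstellensatz allows us to take $u=1$.

Let $T_N$ be the Taylor polynomial of degree $5N$ of $w^{-N}$ at $w=1$. Cauchy's estimates on $|w-1|=3/4$ give
$$|1-w^NT_N(w)|\le3\cdot6^N(2/3)^{5N}\to0,\qquad|w-1|\le1/2 .$$
So in both cases a functional $\mu$ carried by the listed sets satisfies
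$$\mu(h)=\lim_{N\to\infty}\mu(h\,T_N(u)\,u^N).$$
On a fixed bounded neighborhood of $\ov D$ we have $|u_j|\le C$ and $|T_N(u)|\le C^N$. By Lemma \ref{L:positive}, $|u_j|\le C/s$ near $\ov{D(X_j,s)}$. Here $C$ does not depend on $s\ge1$ or on $\mu$.

Expand $u^N$ into $k^N$ products. Each product contains some $u_j$ at least $N/k$ times, and we estimate it by means of the carrier $\ov{D(X_j,s)}$. This gives
$$|\mu(h\,T_N(u)\,u^N)|\le C_{\mu,h}\,(kC^2s^{-1/k})^N .$$
Hence $\mu=0$ as soon as $s>(kC^2)^k$.
\end{proof}

Suppose that the $X_j$ generate $\g$. They have no common zero in $\C^n$, since $\g\otimes\C$ contains the constant fields. Lemma \ref{L:null} and Theorem \ref{T:main} give the sufficiency in assertion 1, with a finite $s$.

Suppose next that they generate a proper subalgebra $\mathfrak h$. Let $H$ be the closure of the corresponding connected subgroup. Then $H\ne G$, since otherwise $\mathfrak h$ would be a nonzero ideal. Choose a bounded continuous function $\chi\not\equiv0$ on $G$ which is left $H$-invariant and vanishes on an open set. Put $f=\chi J$ on $M=G$. For $\im\zeta\ge0$ the map $\exp(\zeta X_j)g$ sends $D$ into $D$, so $J(\exp(\zeta X_j)g)$ is bounded and holomorphic. Hence $f$ satisfies every $(H,X_j)$. If $f$ belonged to $A(G)$, the interior of its zero set would be invariant under all $\exp(tZ_a)$, by boundary uniqueness. These elements generate $G$, so we would have $f\equiv0$. This contradiction completes assertion 1.

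For assertion 2, take a basis $Y_1=Z_0,Y_2,\dots,Y_d$ of $\g$. By compactness of $M$, a real-analytic $f$ satisfies all the conditions $(H,Y_l,\varepsilon)$ for some $\varepsilon>0$. We may take $\varepsilon$ so small that $\ov{D(Y_l,t)}\subset\C^n$ for $0\le t\le\varepsilon$. We have $\ov{D(Y_1,\varepsilon)}=e^{-\varepsilon}\ov D$. By Lemma \ref{L:null}, Theorem \ref{T:main} applies to the generating family formed by the $Y_l$ with height $\varepsilon$ and the $X_j$ with a large height $s$. Theorem \ref{T:gen} is proved.

\end{document}
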